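\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}\ }
\allowdisplaybreaks

\title{The Capacity Region of the Degraded Multi-receiver Wiretap Channel
with Public and Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a transmitter that sends one public and one confidential message
to each of $K$ legitimate users while an external eavesdropper listens. For two
users and a degraded channel, Ekrem and Ulukus gave inner and outer bounds that
differ in one inequality. First, we show that their outer bound is the capacity
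region. More generally, we find the single-letter capacity region for any number
of degraded users, provided that at most one of them is incomparable with the
eavesdropper. Second, we solve the corresponding Gaussian multi-input
multi-output (MIMO) problem and show that Gaussian signaling is optimal.
Finally, we show that both results fail when two users are incomparable with
the eavesdropper. We give one discrete channel for which no finite-letter
extension of the formula, or of the Marton-type inner bound, is the capacity
region. We also give two-antenna Gaussian channels for which non-Gaussian
signaling exceeds the confidential rate of Gaussian signaling by an arbitrarily
large factor.
\end{abstract}

\section{Introduction}

Wyner~\cite{Wyner} determined how much can be hidden from an eavesdropper whose
observation is a degraded copy of the legitimate one. Csisz\'ar and
K\"orner~\cite{CK} removed the degradedness assumption. When there are several
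legitimate users and all messages are confidential, the capacity region is known
for degraded channels~\cite{BMK,EUclass} and for all Gaussian MIMO
channels~\cite{EUmimo}. For two users, Benammar and Piantanida~\cite{BP} solved
further classes, including one in which the weaker user need not be comparable
with the eavesdropper.

Ekrem and Ulukus~\cite{EU} gave each of two users a public message in addition
to its confidential one. For the degraded channel $X\to Y_1\to Y_2\to Z$ they
obtained inner and outer bounds on the four-dimensional capacity region, and
they showed that Gaussian variables suffice to evaluate both bounds for the
degraded Gaussian MIMO channel. The bounds were shown to meet when the
confidential rate of the first user or the public rate of the second user is
zero. For general channels they gave an inner bound based on Marton's coding. We
are not aware of later work that closes the gap.

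In this paper, we first find the capacity region of the discrete memoryless
channel with any number of degraded users. The eavesdropper may stand anywhere
in the ordering, and its relation to one of the users may be arbitrary. In the
setting of~\cite{EU}, the answer is the outer bound given there. The gain over
their inner bound comes from letting the public messages of weak users protect
the confidential messages of strong users. Protecting one user's message with
another's is familiar from work on individual secrecy~\cite{CKS}. Our secrecy
analysis is a multi-layer form of the resolvability bounds of
Hayashi~\cite{Hayashi} and Watanabe and Oohama~\cite{WO}.

Second, we evaluate this region for the Gaussian MIMO channel. The proof starts
from first-order optimality conditions, as in~\cite{WSS}, and uses a
monotonicity property equivalent to the Fisher information inequality
in~\cite{EUmimo,EU}. The new step handles the user that is incomparable with the
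eavesdropper, by comparing estimation errors along a path that joins the two
channels.

Finally, we ask whether the assumption on the eavesdropper can be dropped. For
arbitrary MIMO channels, Gaussian signaling is optimal when all messages are
public~\cite{WSS}, when all are confidential~\cite{EUmimo}, and when a single
user has a message of each kind~\cite{EUequiv,LLPS}. It is natural to expect the
same in general. We show that this is false, already for one public and one
confidential message sent to two degraded users. Non-Gaussian perturbations were
used by Abbe and Zheng~\cite{AZ} for fading broadcast channels and for
interference channels. Our discrete counterexample is related to the two-letter
improvements over superposition coding for three receivers~\cite{NY} and over
Marton's bound for two receivers~\cite{HLL}. Here a single channel defeats every
finite-letter extension.

\section{Discrete Memoryless Multi-Receiver Wiretap Channels}

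The channel $p(y_1,\dots,y_K,z|x)$ has finite alphabets. User $k$ observes
$Y_k^n$ and must decode $W_k=(W_{pk},W_{sk})$, a public message of rate $R_{pk}$
and a confidential message of rate $R_{sk}$. All $2K$ messages are independent
and uniform, and the encoder may randomize. A rate tuple is achievable if there
are codes with vanishing error probabilities and
\begin{equation}\label{weak}
\tfrac1n I(W_{s1},\dots,W_{sK};Z^n)\to0 .
\end{equation}
The capacity region $\cC$ is the closure of the set of achievable tuples. Our
codes satisfy~\eqref{weak} without the factor $1/n$, so all results hold under
strong secrecy as well. Logarithms are natural. A bar denotes a tail sum: for
example, $\bar R_{sl}=\sum_{k\ge l}R_{sk}$, and an empty sum is zero.

Throughout the paper the legitimate users are stochastically degraded. Only the
marginal channels matter, so we may assume
\begin{equation}\label{deg}
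X\to Y_1\to Y_2\to\cdots\to Y_K .
\end{equation}
Recall that $Y$ is \emph{less noisy} than $Z$ if $I(V;Y)\ge I(V;Z)$ whenever
$V\to X\to(Y,Z)$. This holds in particular if $Z$ is degraded with respect to
$Y$.

\subsection{Capacity-Equivocation Region}

Suppose instead that user $k$ has a single message $W_k$ of rate $R_k$, and that
we require
\[
\sum_{k\in J}R_{ek}\le\liminf_{n\to\infty}\tfrac1nH\big((W_k)_{k\in J}\,|\,Z^n\big)
\qquad\text{for all }J\subseteq\{1,\dots,K\}.
\]
Let $\cC^e$ be the closure of the set of achievable tuples $(R_k,R_{ek})_k$. By
the definitions, the map
\begin{equation}\label{map}
R_k=R_{pk}+R_{sk},\qquad R_{ek}=R_{sk}
\end{equation}
sends $\cC$ into $\cC^e$. Whether it is onto for $K\ge2$ is left open
in~\cite[Section 2.1]{EU}. It is onto for every channel that we solve below.

\subsection{Degraded Channels}

Fix $m\in\{1,\dots,K\}$ and a Markov chain
\begin{equation}\label{chain}
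U_K\to\cdots\to U_{m+1}\to T\to U_m\to\cdots\to U_1\to X\to(Y_1,\dots,Y_K,Z).
\end{equation}
Let $U_{K+1}$ be a constant, and put
\begin{equation}\label{ab}
a_k=I(U_k;Y_k|U_{k+1}),\qquad
b_k=\begin{cases}
I(U_k;Y_k|U_{k+1})-I(U_k;Z|U_{k+1}),&k<m,\\
I(U_m;Y_m|T)-I(U_m;Z|T),&k=m,\\
0,&k>m.
\end{cases}
\end{equation}
Let $\cR_m$ be the union, over all chains~\eqref{chain}, of the non-negative
rate tuples with
\begin{equation}\label{region}
\bar R_{pl}+\bar R_{sl}\le\bar a_l,\qquad \bar R_{sl}\le\bar b_l,
\qquad l=1,\dots,K .
\end{equation}
We begin with an inner bound, which needs no assumption on the eavesdropper.

\begin{theorem}\label{thm:inner}
Under~\eqref{deg}, $\cR_m\subseteq\cC$ for every $m$.
\end{theorem}

The proof is in Appendix~\ref{app:inner}. The code is a superposition code. To
hide the confidential bits in layers $l,\dots,m$, it is enough that the
\emph{total} rate of the other bits in those layers exceed $I(U_l;Z|T)$. A
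surplus in an outer layer therefore makes up for a shortage in an inner one.

The bound is tight under the following condition.

\begin{theorem}\label{thm:dm}
Assume~\eqref{deg}. Suppose that $Y_k$ is less noisy than $Z$ for $k<m$, and that
$Z$ is less noisy than $Y_k$ for $k>m$. Then $\cC=\cR_m$, and~\eqref{map} is a
bijection from $\cC$ to $\cC^e$.
\end{theorem}

The proof is in Appendix~\ref{app:conv}, which also bounds the alphabets of the
auxiliary variables. Nothing is assumed about the relation between $Y_m$ and
$Z$. Since the less noisy order is transitive, a suitable $m$ exists exactly
when at most one user is incomparable with the eavesdropper.

If $m>1$, replacing $U_1$ by $X$ decreases neither $a_1$ nor $b_1$. If $Y_m$ is
less noisy than $Z$, replacing $T$ by $U_{m+1}$ does not decrease $b_m$. Taking
$K=m=2$, we obtain the following.

\begin{corollary}\label{cor:two}
If $X\to Y_1\to Y_2\to Z$, the capacity region is the outer bound
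of~\cite[Theorem 2]{EU}. That is, it is the union over $U\to X\to(Y_1,Y_2,Z)$ of
the tuples with
\begin{align*}
R_{s2}&\le I(U;Y_2)-I(U;Z),\\
R_{s1}+R_{s2}&\le I(U;Y_2)+I(X;Y_1|U)-I(X;Z),\\
R_{p2}+R_{s2}&\le I(U;Y_2),\\
R_{p1}+R_{s1}+R_{p2}+R_{s2}&\le I(U;Y_2)+I(X;Y_1|U).
\end{align*}
\end{corollary}

Thus the additional constraint on $R_{s1}+R_{p2}+R_{s2}$ in
\cite[Theorem 1]{EU} can be deleted. Section~\ref{sec:gdeg} shows that deleting
it can strictly enlarge the region.

\subsection{General Channels}\label{sec:general}

We now let $K=2$ and allow both users to be incomparable with the eavesdropper.
Set $R_{s1}=R_{p2}=0$. Let $C$ be the capacity of the channel to the first user,
and let $\Psi(R)$ be the largest $R_{s2}$ in $\cC$ when $R_{p1}=R$. The first
user can decode both messages, so $\Psi(R)\le C-R$.

Let $\cO_n$ be the set of pairs $(R_{p1},R_{s2})$ such that, for some
$T\to V\to X^n$,
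\begin{align}
nR_{s2}&\le I(V;Y_2^n|T)-I(V;Z^n|T),\label{O1}\\
n(R_{p1}+R_{s2})&\le I(V;Y_2^n)+I(X^n;Y_1^n|V).\label{O2}
\end{align}
This set contains the pairs given by the $n$-letter extensions of $\cR_1$ and
$\cR_2$. It also contains those given by the $n$-letter extension of the
Marton-type bound~\cite[Theorem 3]{EU}. Indeed, in the notation of that theorem,
take $T=Q$ and $V=(Q,U,V_2)$. Its bound on $R_{s2}$ implies~\eqref{O1}. Its bound
on the sum of all rates implies~\eqref{O2}, because
$I(V_1;Y_1|U)-I(V_1;V_2|U)\le I(V_1;Y_1|U,V_2)\le I(X;Y_1|V)$.

\begin{theorem}\label{thm:dcounter}
Let $X=(X',X'')\in\{\pm1\}^2$. Let $Y_2,Z\in\{\pm1\}$ be conditionally
independent given $X$, and let
\[
\E[Y_2|X]=\tfrac14X',\qquad \E[Z|X]=\tfrac12X'+\tfrac14X'',\qquad Y_1=(Y_2,X'').
\]
Then $\Psi(R)/(C-R)\to1$ as $R\uparrow C$. On the other hand, for every $n$ there
is $\theta_n<1$ such that $R_{s2}\le\theta_n(C-R_{p1})$ throughout $\cO_n$.
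\end{theorem}

The proof is in Appendix~\ref{app:dcounter}. For this channel, $\cC$ is not
contained in any finite-letter extension of the regions above, nor in the convex
hull of finitely many of them. So Theorem~\ref{thm:dm} cannot allow two
incomparable users.

\section{Gaussian MIMO Multi-Receiver Wiretap Channels}

We now consider
\[
Y_k=H_kX+N_k,\qquad Z=H_ZX+N_Z,\qquad \frac1n\sum_{i=1}^n\E[X_iX_i^\top]\preceq S,
\]
where $S\succ0$, the noises are standard Gaussian vectors, and the numbers of
antennas are arbitrary. Each marginal channel is determined, up to equivalence,
by $G_k=H_k^\top H_k$ or $G_Z=H_Z^\top H_Z$. A smaller matrix in the
semi-definite order gives a degraded channel. For $B\succeq0$ put
\[
g_k(B)=\tfrac12\log|I+BG_k|,\qquad g_Z(B)=\tfrac12\log|I+BG_Z|,\qquad d_k=g_k-g_Z .
\]

\subsection{Degraded Channels}\label{sec:gdeg}

\begin{theorem}\label{thm:gauss}
Suppose that $G_1\succeq\cdots\succeq G_K$, that $G_k\succeq G_Z$ for $k<m$, and
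that $G_Z\succeq G_k$ for $k>m$. Then $\cC$ is the union of the
regions~\eqref{region} with
\begin{equation}\label{gab}
a_k=g_k(B_{k+1})-g_k(B_k),\qquad
b_k=\begin{cases}
d_k(B_{k+1})-d_k(B_k),&k<m,\\
d_m(B_T)-d_m(B_m),&k=m,\\
0,&k>m,
\end{cases}
\end{equation}
over all matrices
$0=B_1\preceq\cdots\preceq B_m\preceq B_T\preceq B_{m+1}\preceq\cdots\preceq B_{K+1}=S$.
The map~\eqref{map} is a bijection from $\cC$ to $\cC^e$.
\end{theorem}

The proof is in Appendix~\ref{app:gauss}. No convex hull is needed. The theorem
covers every channel whose transmitter has one antenna.

For $K=2$ and $G_2\succeq G_Z$, the function $d_2$ is non-decreasing, so we may
take $m=2$ and $B_T=S$. The result is the outer bound of~\cite[Theorem 6]{EU}.
The inner bound of~\cite[Theorem 4]{EU} can be strictly smaller. To see this,
take scalars $G_1>G_2>G_Z>0$, and $B>0$ so small that
$g_Z(S)\le g_2(S)-g_2(B)$. By Theorem~\ref{thm:gauss}, the tuple with
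\[
R_{s1}=g_1(B),\qquad R_{p2}=g_2(S)-g_2(B),\qquad R_{p1}=R_{s2}=0
\]
is achievable. Membership in that inner bound would require some $0\le B'\le B$
with $(g_1-g_2)(B)\le(g_1-g_2)(B')-g_Z(B')$. This is impossible, since
$g_1-g_2$ is strictly increasing and $g_Z(B)>0$.

\subsection{General Channels}

We return to the notation of Section~\ref{sec:general}. By \emph{Gaussian
signaling} we mean time sharing among pairs that satisfy
\eqref{O1}--\eqref{O2} with jointly Gaussian $(T,V,X^n)$. The block lengths are
arbitrary, and the powers need only average to at most $\tr S$. This class
includes the Gaussian superposition regions above. It also includes every
jointly Gaussian evaluation of~\cite[Theorem 3]{EU}, such as the dirty-paper
region~\cite[Theorem 7]{EU}.

\begin{theorem}\label{thm:gcounter}
Let $0<\delta\le1/10$, $X=(X',X'')\in\mathbb R^2$, $S=I$, and
\[
Y_2=X'+N',\qquad Y_1=(Y_2,\;X''+N''),\qquad Z=X'+\delta X''+N_Z,
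\]
where $N',N'',N_Z$ are independent Gaussian noises with variances $1,1,1/2$. Then
$C=\log2$, and $\Psi(R)/(C-R)\to1$ as $R\uparrow C$. On the other hand, Gaussian
signaling satisfies
\[
R_{s2}\le20\,\delta^2\,(C-R_{p1}).
\]
\end{theorem}

The proof is in Appendix~\ref{app:gcounter}. As $R_{p1}\uparrow C$, Gaussian
signaling thus falls short by a factor that is asymptotically at least
$1/(20\delta^2)$. The failure is not caused by the singular matrices $G_2$ and
$G_Z$. Adding $\epsilon I$ to all three matrices changes each information term
by $O(\epsilon)$ per letter (see~\eqref{cont} below), so a strict gap remains for
small $\epsilon$.

\section{Conclusions}

We found the capacity region with public and confidential messages for any
number of degraded users, of which at most one is incomparable with the
eavesdropper. We did so for discrete memoryless channels and for Gaussian MIMO
channels, and the result closes the gap in~\cite{EU}. With two incomparable
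users, the formula fails at every fixed block length, and Gaussian signaling is
no longer optimal. We have not determined the capacity region in that case, nor
for legitimate users that are not degraded.

\appendix

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

Fix a chain~\eqref{chain} and a tuple that satisfies~\eqref{region}. Put
$r_k=a_k$ for $k<m$ and $r_m=I(U_m;Y_m|T)$. Then $b_k\le r_k\le a_k$ for $k\le m$.

\step{Rate allocation} Define
\[
\sigma_1=\bar R_{s1},\qquad
\sigma_{l+1}=\max\{\bar R_{s,l+1},\,\sigma_l-r_l\}\quad(1\le l\le m),
\]
and $\sigma_l=0$ for $l>m+1$. We claim that, for all $l$,
\begin{equation}\label{sigma}
\bar R_{sl}\le\sigma_l\le\bar b_l,\qquad \bar R_{pl}\le\bar a_l-\sigma_l .
\end{equation}
The first pair of inequalities follows by induction from
$\sigma_l-r_l\le\bar b_l-b_l=\bar b_{l+1}$. In particular $\sigma_{m+1}=0$, so the
last inequality holds for $l>m$. For the remaining indices it follows by
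induction from $\sigma_l-r_l+\bar R_{p,l+1}\le\bar a_l-a_l$, which is valid for
$l<m$. The numbers $s_l=\sigma_l-\sigma_{l+1}$ lie in $[0,r_l]$ for $l\le m$ and
vanish for $l>m$.

Let $j\le m+1$ be the smallest index with $\bar b_j=0$. Put $U_*=U_j$ if $j\le m$,
and $U_*=T$ otherwise. Then $s_l=0$ for $l\ge j$. For $l<j$, the chain rule gives
\[
0<\bar b_l=\sum_{k=l}^{j-1}r_k-I(U_l;Z|U_*).
\]
Since $\sigma_l\le\bar b_l$, for all sufficiently small $\epsilon>0$ and all
$l<j$ we have
\begin{equation}\label{rho}
\rho_l:=\sum_{k=l}^{j-1}\big[(1-\epsilon^2)r_k-(1-\epsilon)s_k\big]
\ge I(U_l;Z|U_*)+\epsilon\bar b_l-\epsilon^2\sum_{k=l}^{j-1}r_k>I(U_l;Z|U_*).
\end{equation}

\step{Codebook generation} Draw a random superposition codebook $\mathsf C$ with
one layer for each auxiliary variable in~\eqref{chain}. It is a tree in which
the children of a codeword are drawn independently, letter by letter, from the
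conditional law of the next variable. The layer $U_k$ with $k\ne m$ has rate
$(1-\epsilon^2)a_k$. The layers $T$ and $U_m$ have rates
$(1-\epsilon^2)(a_m-r_m)$ and $(1-\epsilon^2)r_m$.

Split the index of layer $U_k$ into a \emph{secret part} of rate
$(1-\epsilon)s_k$ and an \emph{open part}. Count the index of layer $T$ with the
open part of layer $U_m$. The open part of layer $U_k$ then has rate at least
$(1-\epsilon)(a_k-s_k)$.

\step{Encoding} Scale all message rates by $1-\epsilon$. For $k=K,K-1,\dots,1$,
split $W_{sk}$ among the unused secret parts of layers $U_k,\dots,U_K$, and
split $W_{pk}$ among their unused open parts. By~\eqref{sigma} there is always
room. Fill the remaining room with fresh uniform randomness. All parts are then
independent and uniform. The input $X^n$ is obtained by passing the selected
codeword $U_1^n$ through $p(x|u_1)$.

\step{Decoding} User $k$ decodes the layers successively, from the outermost one
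to $U_k$. By~\eqref{deg}, each of these layers has rate zero, or has rate strictly
below its conditional mutual information with $Y_k$. The usual analysis of
superposition coding~\cite{EK} shows that the average error probability vanishes.

\step{Equivocation computation} If $j=1$, there is nothing to hide. Otherwise,
let $M_s$ be the collection of secret parts. Let $M_*$ be the indices of layer
$U_*$ and of the layers outside it. These two are independent, so
\[
I(M_s;Z^n|\mathsf C)\le I(M_s;Z^n|M_*,\mathsf C)
\le\E\log\frac{P(Z^n|M_s,M_*,\mathsf C)}{p^n(Z^n|U_*^n)} .
\]
The numerator is the average of $p^n(Z^n|u_1^n)$ over the leaves $u_1^n$ that are
consistent with $(M_s,M_*)$.

Condition on all indices, on the transmitted codewords, and on $Z^n$. Suppose
that the path to a leaf last agrees with the transmitted path in layer $U_l$,
where $l<j$. Its term then has conditional mean $p^n(Z^n|U_l^n)$. Such leaves
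make up a fraction at most $e^{-n\rho_l}$ of the total. The term of every other
leaf has conditional mean $p^n(Z^n|U_*^n)$. Hence, for $0<t\le1$,
\begin{align*}
I(M_s;Z^n|\mathsf C)
&\le\E\log\Big(1+\sum_{l<j}e^{-n\rho_l}\frac{p^n(Z^n|U_l^n)}{p^n(Z^n|U_*^n)}\Big)\\
&\le\frac1t\sum_{l<j}e^{-nt\rho_l}
\bigg(\E\Big[\Big(\frac{p(Z|U_l)}{p(Z|U_*)}\Big)^{t}\,\Big]\bigg)^{n}.
\end{align*}
The first line is Jensen's inequality. The second uses
$\log(1+\sum_l x_l)\le t^{-1}\sum_l x_l^t$ for $x_l\ge0$. The logarithm of the last
expectation is $tI(U_l;Z|U_*)+o(t)$ as $t\downarrow0$. By~\eqref{rho}, the bound
vanishes exponentially for small $t$. So some sequence of codebooks has vanishing
error and vanishing leakage. Letting $\epsilon\to0$ completes the proof.

\step{Gaussian channels} The same proof applies to Gaussian channels when
$\E[XX^\top]\preceq S$. The last expectation is finite for small $t$, because
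$p(z|u_l)$ is bounded and H\"older's inequality gives
$\int p(z|u_*)^{1-t}dz\le c\,(1+\E[\|Z\|^2|u_*])$. The rate conditions used above
are strict, so by continuity they still hold when $X$ is multiplied by a constant
slightly below one. By the law of large numbers, the random codebook then meets
the covariance constraint with probability tending to one. \qed

\section{Proof of Theorem~\ref{thm:dm}}\label{app:conv}

By Theorem~\ref{thm:inner}, only the converse remains. Replacing $Y_k$ by
$(Y_k,\dots,Y_K)$, we may assume that $Y_{k+1}$ is a function of $Y_k$. Write
$W_{>k}=(W_{k+1},\dots,W_K)$, define $W_{\ge k}$ likewise, and put
\[
\Delta_k=I(W_k;Y_k^n|W_{>k})-I(W_k;Z^n|W_{>k}).
\]
Fano's inequality and~\eqref{weak} give
\begin{align}
n(\bar R_{pl}+\bar R_{sl})&\le\sum_{k\ge l}I(W_k;Y_k^n|W_{>k})+o(n),\label{f1}\\
n\bar R_{sl}&\le H(W_{\ge l}|Z^n)+o(n)\le\sum_{k\ge l}\Delta_k+o(n).\label{f2}
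\end{align}
Both hold for $\cC^e$ as well, with $R_k$ and $R_{ek}$ in place of
$R_{pk}+R_{sk}$ and $R_{sk}$. We use nothing else about the code, so the argument
also proves the statement about $\cC^e$.

Define $T_{ki}=(W_{>k},Y_k^{i-1},Z_{i+1}^n)$, $T_i=T_{mi}$, and
\[
U_{ki}=(W_k,T_{ki})\quad(k\le m),\qquad U_{ki}=(W_{\ge k},Y_k^{i-1})\quad(k>m).
\]
For each time $i$ these variables satisfy~\eqref{chain}, because each auxiliary
variable is a function of the next and the channel is memoryless. Let
$a_{ki},b_{ki}$ be the corresponding quantities~\eqref{ab}.

We first bound the confidential rates. The sum identity~\cite[Lemma 7]{CK} states
that $\sum_iI(Y^{i-1};Z_i|W,Z_{i+1}^n)=\sum_iI(Z_{i+1}^n;Y_i|W,Y^{i-1})$. Applied
with $W=W_{>k}$ and with $W=W_{\ge k}$, it gives
\[
\Delta_k=\sum_i\big[I(W_k;Y_{ki}|T_{ki})-I(W_k;Z_i|T_{ki})\big].
\]
For $k>m$, each summand is at most $0=b_{ki}$, since $Z$ is less noisy than $Y_k$.
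For $k=m$, the summand equals $b_{mi}$. For $k<m$, the quantity $b_{ki}$ exceeds
the summand by $I(T_{ki};Y_{ki}|U_{k+1,i})-I(T_{ki};Z_i|U_{k+1,i})$, which is
non-negative. Thus
\begin{equation}\label{Delta}
\Delta_k\le\sum_ib_{ki}\qquad\text{for all }k.
\end{equation}

Next we bound the total rates. For $k>m$,
\begin{equation}\label{outerusers}
I(W_k;Y_k^n|W_{>k})=\sum_iI(W_k;Y_{ki}|W_{>k},Y_k^{i-1})\le\sum_ia_{ki}.
\end{equation}
For $l\le m$, the chain rule and the sum identity give
\begin{align*}
I(W_l,\dots,W_m;Z^n|W_{>m})
&\le\sum_i\big[I(Y_m^{i-1};Z_i|W_{>m},Z_{i+1}^n)+I(W_l,\dots,W_m;Z_i|T_i)\big]\\
&\le\sum_i\big[I(Z_{i+1}^n;Y_{mi}|W_{>m},Y_m^{i-1})+I(U_{li};Z_i|T_i)\big]\\
&\le\sum_i\big[I(T_i;Y_{mi}|U_{m+1,i})+I(U_{li};Z_i|T_i)\big]
=\sum_i\sum_{k=l}^m(a_{ki}-b_{ki}).
\end{align*}
Adding~\eqref{Delta} for $k=l,\dots,m$, we obtain
\begin{equation}\label{innerusers}
\sum_{k=l}^mI(W_k;Y_k^n|W_{>k})\le\sum_i\sum_{k=l}^ma_{ki}.
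\end{equation}

Now append a uniform time index to every auxiliary variable. The resulting $a_k$
and $b_k$ are at least the time averages of $a_{ki}$ and $b_{ki}$. By
\eqref{f1}--\eqref{innerusers}, the inequalities~\eqref{region} hold up to $o(1)$.

To pass to the limit, we bound the alphabets. Let each auxiliary variable
include its predecessors in~\eqref{chain}, and work from the outermost one
inwards. Given a value of its predecessor, Carath\'eodory's theorem lets a
variable take at most $|\mathcal X|+2K$ values, while preserving the conditional
law of $X$ and the $2K$ numbers $\bar a_l,\bar b_l$. The set of possible vectors
$(\bar a_l,\bar b_l)_l$ is therefore compact, and we may let $n\to\infty$ along a
subsequence. \qed

\section{Proof of Theorem~\ref{thm:dcounter}}\label{app:dcounter}

\subsection{Achievability}

The following lemma serves both counterexamples. The norm is that of $L^2$.

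\begin{lemma}\label{lem:pert}
Suppose that $X$ is an admissible input with $I(X;Y_1)=C>I(X;Z)$. Let $f$ be
bounded, with $\E[f(X)|Z]=0$ and $\E[f(X)|Y_1]\not\equiv0$. Then
\[
\liminf_{R\uparrow C}\frac{\Psi(R)}{C-R}\ge
\frac{\|\E[f(X)|Y_2]\|^2}{\|\E[f(X)|Y_1]\|^2}.
\]
\end{lemma}

\begin{proof}
For small $\eta>0$, define $V\in\{\pm1\}$ by $P(V=v|X)=(1+\eta vf(X))/2$. Then
$V$ is uniform and independent of $Z$. Expanding the binary entropy function gives
$I(V;Y_k)=\frac12\eta^2\|\E[f(X)|Y_k]\|^2+O(\eta^4)$. Apply
Theorem~\ref{thm:inner} with $m=2$, constant $T$, $U_2=V$ and $U_1=X$. Here
$a_2=b_2=I(V;Y_2)$ and $a_1=C-I(V;Y_1)$, and $b_1=a_1-I(X;Z)>0$ for small $\eta$.
So $(R_{p1},R_{s2})=(C-I(V;Y_1),\,I(V;Y_2))$ is achievable. Time share with
$(C,0)$, and let $\eta\to0$.
\end{proof}

For the channel of Theorem~\ref{thm:dcounter}, the uniform input attains $C$, and
$C>\log2\ge I(X;Z)$. Apply the lemma to $r$ uses of the channel, with
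\[
f=\prod_{i=1}^rX_i'-\frac2r\sum_{j=1}^rX_j''\prod_{i\ne j}X_i' .
\]
We have $p(z^r|x^r)=2^{-r}\prod_i\big(1+z_i(x_i'/2+x_i''/4)\big)$, and each monomial
of $f$ contains exactly one variable from each letter. Hence $\E[f|Z^r]$ is a
multiple of
\[
\E\Big[f\prod_i\big(\tfrac12X_i'+\tfrac14X_i''\big)\Big]
=2^{-r}-\frac2r\cdot r\cdot\frac14\,2^{-(r-1)}=0 .
\]
Since $\E[X_i'|Y_{2i}]=Y_{2i}/4$, orthogonality of monomials gives
\[
\|\E[f|Y_2^r]\|^2=16^{-r},\qquad\|\E[f|Y_1^r]\|^2=16^{-r}(1+64/r).
\]
Letting $r\to\infty$ proves the first assertion.

\subsection{The Bound on $\cO_n$}

Fix $n$. Below, $c_1,c_2,\dots$ are positive constants that depend only on $n$. For
a law $p$ of $X^n$, let $\pi p$ be the law that keeps the marginal of $(X')^n$ and
makes $(X'')^n$ uniform and independent of it. The map $\pi$ is a linear
projection. Put $d(p)=\|p-\pi p\|$, in the Euclidean norm. Let $p_V$ and $p_T$ be
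the conditional laws of $X^n$ given $V$ and $T$.

\step{First step} Under $p$, the quantity $n\log2-H((X'')^n|Y_2^n)$ is the
divergence between the laws of $Y_1^n$ induced by $p$ and by $\pi p$. The channel
from $X^n$ to $Y_1^n$ has an invertible transition matrix. By Pinsker's
inequality, this divergence is at least $c_1d(p)^2$. Therefore
\begin{equation}\label{loss}
I(V;Y_2^n)+I(X^n;Y_1^n|V)=I(X^n;Y_2^n)+H((X'')^n|Y_2^n,V)\le nC-c_1\E\,d(p_V)^2 .
\end{equation}

\step{Second step} Let $\psi(p)=H(Y_2^n)-H(Z^n)$. The right side of~\eqref{O1}
equals $\E\psi(p_T)-\E\psi(p_V)$. All transition probabilities to $Y_2$ and $Z$ are
positive, so $\psi$ has bounded second derivatives on the simplex.

We claim that $\psi$ is strongly convex on the set of laws with $p=\pi p$. Its
second derivative in a direction $\nu$ tangent to this set is
\[
\sum_z\frac{\nu_Z(z)^2}{p_Z(z)}-\sum_y\frac{\nu_Y(y)^2}{p_Y(y)},
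\]
where the subscripts denote images under the channels to $Z^n$ and $Y_2^n$. On
this set, $Z^n$ arises from $(X')^n$ through a memoryless binary symmetric
channel with crossover probability $1/4$. The law of $Y_2^n$ arises from that of
$Z^n$ through a second copy of the same channel. That copy is a mixture in which
a uniform output has weight $2^{-n}$. By data processing for the $\chi^2$ form, the
second sum is at most $1-2^{-n}$ times the first. The first sum is at least
$\|\nu_Z\|^2$, and $\nu\mapsto\nu_Z$ is injective on the tangent directions. This
proves the claim.

\step{Third step} Fix a value of $T$, write $q=p_T$, and let $L$ be the tangent
plane of $\psi$ at $\pi q$. For any $p$, put $\tau=\|\pi p-\pi q\|$. Strong convexity
between $\pi q$ and $\pi p$, followed by Taylor's formula from $\pi p$ to $p$, gives
\[
\psi(p)-L(p)\ge c_2\tau^2-c_3\tau\,d(p)-c_3d(p)^2\ge-c_4d(p)^2 .
\]
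Also, $\psi(q)-L(q)\le c_3d(q)^2\le c_3\E[d(p_V)^2|T]$ by Jensen's inequality. Since
$\E[L(p_V)|T]=L(q)$, we conclude that
\[
\E\psi(p_T)-\E\psi(p_V)\le(c_3+c_4)\,\E\,d(p_V)^2 .
\]
Together with~\eqref{loss}, this gives $R_{s2}\le\kappa(C-R_{p1}-R_{s2})$ on $\cO_n$,
where $\kappa=(c_3+c_4)/c_1$. Take $\theta_n=\kappa/(1+\kappa)$. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

\subsection{Background}

Let $\E[XX^\top]\preceq S$, and let $N$ be a standard Gaussian vector independent of
$(V,X)$. For $G\succeq0$ put
\[
\iota_V(G)=I(X;G^{1/2}X+N|V),\qquad C_V(G)=\E\,\mathrm{Cov}(X|V,\,G^{1/2}X+N).
\]
On positive definite $G$, the function $\iota_V$ is continuously differentiable,
with gradient $\frac12C_V(G)$~\cite{PV}. This is the conditional de Bruijn
identity~\cite[Lemma 10]{EU} in another parametrization. The chain rule also gives
\begin{equation}\label{cont}
0\le\iota_V(G+\Delta)-\iota_V(G)\le\tfrac12\tr(\Delta S)\qquad(\Delta\succeq0).
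\end{equation}

Fix a reference matrix $Q\succeq0$ and define
\begin{align*}
\phi(G)&=\iota_V(G)-\tfrac12\log|I+QG|,\\
D(G)&=(I+QG)\,C_V(G)\,(I+GQ)-Q-QGQ,\\
A_Q(G)&=G(I+QG)^{-1}.
\end{align*}
For $G\succ0$ we have $A_Q(G)=(Q+G^{-1})^{-1}$. Thus $A_Q$ is an order isomorphism
from the positive definite matrices onto the convex set
$\{A\succ0:Q^{1/2}AQ^{1/2}\prec I\}$. Let $G''\succ0$, and let $G'$ be positive
definite or zero. For $0<s<1$, define $\Gamma_Q(G',G'';s)$ by
\[
A_Q\big(\Gamma_Q(G',G'';s)\big)=(1-s)A_Q(G')+sA_Q(G'').
\]
This matrix is non-decreasing in $G'$ and in $G''$, and $\Gamma_Q(G,G;s)=G$.

\begin{lemma}\label{lem:mono}
If $0\preceq G\preceq G'$, then $D(G')\preceq D(G)$.
\end{lemma}

\begin{proof}
Let $\Delta=G'-G$. Observing $X$ through $G'$ is equivalent to observing it
through $G$ and also observing $\Delta X+N_\Delta$, where $N_\Delta$ is independent
Gaussian noise with covariance $\Delta$. Let $\hat X$ be the conditional mean given
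$V$ and the first observation. Consider the estimator
\[
(I+QG')^{-1}\big[(I+QG)\hat X+Q(\Delta X+N_\Delta)\big].
\]
Its error is $(I+QG')^{-1}[(I+QG)(X-\hat X)-QN_\Delta]$, and its error matrix
dominates $C_V(G')$. Hence
\[
(I+QG')C_V(G')(I+G'Q)\preceq(I+QG)C_V(G)(I+GQ)+Q\Delta Q .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:path}
$\displaystyle\phi(G')-\phi(G'')=\frac12\int_0^1
\tr\big[(A_Q(G')-A_Q(G''))\,D(\Gamma_Q(G',G'';s))\big]\,ds$.
\end{lemma}

\begin{proof}
We have $d\phi=\frac12\tr[(C_V(G)-(I+QG)^{-1}Q)\,dG]$. With $A=A_Q(G)$, we also have
$dG=(I+GQ)\,dA\,(I+QG)$. Thus $d\phi=\frac12\tr[D(G)\,dA]$, and we integrate along
the segment. If $G'=0$, use~\eqref{cont} at the endpoint.
\end{proof}

\begin{lemma}\label{lem:harm}
If $G',G''\succ0$, then $\Gamma_Q(G',G'';s)$ is non-increasing in $Q$.
\end{lemma}

\begin{proof}
The matrix $\Gamma_Q^{-1}+Q$ is the weighted harmonic mean of $Q+(G')^{-1}$ and
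$Q+(G'')^{-1}$. So $x^\top(\Gamma_Q^{-1}+Q)x$ is the minimum of
\[
(1-s)\,u^\top\big(Q+(G')^{-1}\big)u+s\,v^\top\big(Q+(G'')^{-1}\big)v
\]
over $u,v$ with $(1-s)u+sv=x$. Adding $\Delta\succeq0$ to $Q$ increases this
expression by at least $x^\top\Delta x$, by convexity. Hence
$\Gamma_{Q+\Delta}^{-1}\succeq\Gamma_Q^{-1}$.
\end{proof}

\subsection{Proof}

For achievability, use Theorem~\ref{thm:inner} with the auxiliary variables chosen
as partial sums of independent Gaussian vectors, such that $\mathrm{Cov}(X)=S$,
$\mathrm{Cov}(X|U_k)=B_k$ and $\mathrm{Cov}(X|T)=B_T$.

For the converse, the argument of Appendix~\ref{app:conv} gives~\eqref{region} up
to $o(1)$, for a chain~\eqref{chain} with $\E[XX^\top]\preceq S$. Put
$x=(\bar a_1,\dots,\bar a_K,\bar b_1,\dots,\bar b_m)$. The set of admissible matrices
is compact. It is therefore enough to find matrices for which the vector given
by~\eqref{gab} dominates $x$ in every coordinate. By~\eqref{cont} and compactness,
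we may add $\epsilon I$ to all of $G_1,\dots,G_K,G_Z$, and so assume that they are
positive definite. Until the last step we allow any $B_1\succeq0$.

Let $L=K+1$, and write $V_1,\dots,V_L$ for $U_1,\dots,U_m,T,U_{m+1},\dots,U_K$. Write
$Q_1\preceq\cdots\preceq Q_L$ for the corresponding matrices $B$. Put $Q_0=0$ and
$Q_{L+1}=S$. Let $\gamma(Q)$ be the vector of tail sums that~\eqref{gab} assigns to
these matrices.

\step{First step} Choose $Q$ to maximize $\min_i(\gamma_i(Q)-x_i)$ over the compact
convex set of ordered tuples. No feasible direction has a positive derivative in
all the coordinates that attain the minimum. By the minimax theorem, there is a
probability vector $\lambda$, supported on those coordinates, such that no feasible
direction increases $\lambda\cdot\gamma$ to first order. We will prove
\begin{equation}\label{goal}
\lambda\cdot x\le\lambda\cdot\gamma(Q).
\end{equation}
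This gives $\min_i(\gamma_i(Q)-x_i)=\lambda\cdot(\gamma(Q)-x)\ge0$, as required.

Let $\frac12\nabla_j$ be the gradient of $\lambda\cdot\gamma$ with respect to $Q_j$.
The tuple $Q$ maximizes the linear function $Q'\mapsto\sum_j\tr(\nabla_jQ_j')$ over
ordered tuples. This semi-definite program is strictly feasible because $S\succ0$.
So there are matrices $M_0,\dots,M_L\succeq0$ with
\begin{equation}\label{kkt}
\nabla_j=M_j-M_{j-1}\quad(1\le j\le L),\qquad M_j(Q_{j+1}-Q_j)=0\quad(0\le j\le L).
\end{equation}

\step{Second step} Write $\lambda=(w_1,\dots,w_K,w_1',\dots,w_m')$. Put
$\alpha_k=\sum_{l\le k}w_l$ and $\beta_k=\sum_{l\le k}w_l'$, with $\alpha_0=\beta_0=0$.
For a function $h$ of the channel matrix, define $F_j(h)$ as follows.
\begin{itemize}
\item If $V_j=U_k$ with $k\le m$, then
\[
F_j(h)=(\alpha_{k-1}+\beta_{k-1})[h(G_{k-1})-h(G_k)]+w_k'[h(G_Z)-h(G_k)]+w_k[h(0)-h(G_k)].
\]
\item If $V_j=T$, then $F_j(h)=\beta_m[h(G_m)-h(G_Z)]$.
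\item If $V_j=U_k$ with $k>m$, then
$F_j(h)=\alpha_{k-1}[h(G_{k-1})-h(G_k)]+w_k[h(0)-h(G_k)]$.
\end{itemize}
Each term of~\eqref{ab} is a difference of two values of $\iota$. For example,
$a_k=\iota_{U_{k+1}}(G_k)-\iota_{U_k}(G_k)$. Collecting terms gives
\[
\lambda\cdot x=\alpha_KI(X;Y_K)+\sum_jF_j(\iota_{V_j}).
\]
The same formula gives $\lambda\cdot\gamma(Q)$ if we replace $I(X;Y_K)$ by $g_K(S)$
and $\iota_{V_j}(G)$ by $\frac12\log|I+Q_jG|$. In particular, $\nabla_j=F_j(A_{Q_j})$.
Let $\phi_j$ and $D_j$ be the functions $\phi$ and $D$ for the pair $(V_j,Q_j)$. Since
$I(X;Y_K)\le g_K(S)$,
\begin{equation}\label{diff}
\lambda\cdot(x-\gamma(Q))\le\sum_jF_j(\phi_j).
\end{equation}

\step{Third step} Define reference channels
\[
\Gamma_j(s)=\begin{cases}
G_k,&V_j=U_k,\ k\ne m,\\
\Gamma_{Q_j}(G_Z,G_m;s),&V_j=U_m\text{ or }V_j=T.
\end{cases}
\]
We claim that
\begin{equation}\label{level}
F_j(\phi_j)\le\frac12\int_0^1\tr\big[\nabla_jD_j(\Gamma_j(s))\big]\,ds .
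\end{equation}
Apply Lemma~\ref{lem:path} to each bracket in $F_j$. All coefficients are
non-negative. It therefore suffices to check that replacing the path in that
lemma by $\Gamma_j(s)$ does not decrease the integrand.

For $V_j=T$, and for the bracket containing $G_Z$ when $V_j=U_m$, the path already
is $\Gamma_j(s)$. Every other bracket has the form $\phi_j(G')-\phi_j(G_k)$ and is of
one of two kinds.
\begin{itemize}
\item $G'=G_{k-1}$. Then $A_{Q_j}(G')-A_{Q_j}(G_k)\succeq0$ and
$\Gamma_{Q_j}(G',G_k;s)\succeq\Gamma_j(s)$. For $k=m$, the second inequality uses
$G_{m-1}\succeq G_Z$.
\item $G'=0$, or $G'=G_Z$ with $k<m$. Then $A_{Q_j}(G')-A_{Q_j}(G_k)\preceq0$ and
$\Gamma_{Q_j}(G',G_k;s)\preceq\Gamma_j(s)$.
\end{itemize}
In both cases Lemma~\ref{lem:mono} gives the required inequality. This
proves~\eqref{level}.

\step{Fourth step} The reference channels are ordered:
$\Gamma_1(s)\succeq\cdots\succeq\Gamma_L(s)$. Between $U_m$ and $T$ this is
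Lemma~\ref{lem:harm}. Elsewhere it follows from the order of the $G_k$ and from
$G_{m-1}\succeq G_Z\succeq G_{m+1}$, where a matrix with an index out of range is
omitted. Fix $s$ and write $E_j=D_j(\Gamma_j(s))$. By~\eqref{kkt},
\begin{equation}\label{abel}
\sum_j\tr(\nabla_jE_j)=-\tr(M_0E_1)+\sum_{j=1}^{L-1}\tr\big[M_j(E_j-E_{j+1})\big]+\tr(M_LE_L).
\end{equation}
We show that every term on the right is at most zero.

Since $M_0Q_1=0$, we have $\tr(M_0E_1)=\tr[M_0C_{V_1}(\Gamma_1(s))]\ge0$.

For $1\le j<L$, we have $M_jQ_j=M_jQ_{j+1}$. Also $C_{V_j}(G)\preceq C_{V_{j+1}}(G)$,
because $V_{j+1}\to V_j\to X$. These two facts give
$\tr[M_jD_j(G)]\le\tr[M_jD_{j+1}(G)]$ for every $G$. Take $G=\Gamma_j(s)$ and apply
Lemma~\ref{lem:mono} to get $\tr(M_jE_j)\le\tr(M_jE_{j+1})$.

Finally, $E_L\preceq D_L(0)=C_{V_L}(0)-Q_L\preceq S-Q_L$, so $\tr(M_LE_L)\le0$.

Thus~\eqref{abel} is non-positive. With~\eqref{diff} and~\eqref{level}, this
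proves~\eqref{goal}.

\step{Fifth step} It remains to make $B_1=0$. If $m>1$, both $g_1$ and $d_1$ are
non-decreasing, so setting $B_1=0$ decreases no coordinate.

If $m=1$, then $d_1(B_T)-d_1(B_1)$ has the form $I(U;Y_1)-I(U;Z)$ for a Gaussian
input with covariance $B_T$. By~\cite{CK}, it is at most the single-user secrecy
capacity under the covariance constraint $B_T$. By~\cite{LS}, that capacity is
$\max_{0\preceq B\preceq B_T}d_1(B)$. Replacing $(B_1,B_T)$ by $(0,B)$, for a
maximizer $B$, decreases no coordinate. \qed

\section{Proof of Theorem~\ref{thm:gcounter}}\label{app:gcounter}

\subsection{Achievability}

Let $X$ be standard Gaussian. Then
$I(X;Y_1)=\log2>\frac12\log(3+2\delta^2)=I(X;Z)$. Put $c=1/(1+\delta^2)<1$ and
$\xi=\sqrt c\,(X'+\delta X'')$, which is a standard Gaussian variable. Apply
Lemma~\ref{lem:pert} with
\[
f=\sin(\omega X')-\E[\sin(\omega X')|\xi]
=\sin(\omega X')-e^{-(1-c)\omega^2/2}\sin(\omega\sqrt c\,\xi).
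\]
Since $\E[f|\xi]=0$, we have $\E[f|Z]=0$.

Given $Y_1$, the input is Gaussian with mean $Y_1/2$ and covariance $I/2$. The
first term of $f$ therefore has conditional mean
$e^{-\omega^2/4}\sin(\omega Y_2/2)$. This is a function of $Y_2$ alone, and its
squared norm is $\frac12e^{-\omega^2/2}(1-e^{-\omega^2})$. The conditional mean of the
second term given $Y_1$, and hence also given $Y_2$, is bounded in absolute value
by $e^{-\omega^2/4}e^{-(1-c)\omega^2/4}$. So the ratio in Lemma~\ref{lem:pert} tends
to $1$ as $\omega\to\infty$.

\subsection{The Bound on Gaussian Signaling}

Let $(T,V,X^n)$ be jointly Gaussian and satisfy \eqref{O1}--\eqref{O2}. We prove
\begin{equation}\label{affine}
R_{p1}+R_{s2}+\frac{R_{s2}}{20\delta^2}\le\log2+\frac14\Big(\frac1n\E\|X^n\|^2-2\Big).
\end{equation}
This is affine in the rates and the power, so it survives time sharing and
implies the theorem. We omit the superscript $n$ from now on.

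\step{First step} Apply one orthogonal $n\times n$ matrix to every input and output
sequence. This leaves the channel unchanged, so we may assume that
$\E[X''X''^\top]=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$. Call letter $i$ \emph{large}
if $\kappa_i>7$. Let $\kappa$ be the sum of $\kappa_i$ over the large letters, and let
$\Pi$ be the projection onto the other letters.

For $t\ge0$ we have $\frac12\log(1+t)\le\frac12\log2+(t-1)/4$. For $t>7$ this remains
true after $t/20$ is subtracted from the right side. Put
$\Lambda=I(V;Y_1)-I(V;Y_2)$. The right side of~\eqref{O2} is $I(X;Y_1)-\Lambda$, so
\begin{equation}\label{g1}
n(R_{p1}+R_{s2})\le n\log2+\tfrac14(\E\|X\|^2-2n)-\kappa/20-\Lambda .
\end{equation}

\step{Second step} Let $\tilde Z_i=Z_i-\delta X_i''+\tilde N_i$ on the large letters,
where the $\tilde N_i$ are fresh Gaussian noises with variance $1/2$. Let
$\tilde Z_i=Z_i$ on the other letters. Then
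\begin{equation}\label{g2}
I(V;\tilde Z|T)-I(V;Z|T)\le I(V;\tilde Z|Z,T)
\le\sum_{i\text{ large}}\tfrac12\log(1+2\delta^2\kappa_i)\le\delta^2\kappa .
\end{equation}
The output $\tilde Z$ is $X'+\delta\Pi X''$ plus Gaussian noise with covariance
$I-\Pi/2$.

\step{Third step} For an output $HX+N$ with noise covariance $\Sigma$, let
$A(B)=H^\top(\Sigma+HBH^\top)^{-1}H$. Write $A_1,A_2,\tilde A$ for the versions that
belong to $Y_1,Y_2,\tilde Z$. We claim that
\begin{equation}\label{g3}
A_2(B)-\tilde A(B)\preceq20\delta^2\,\big(A_1(B)-A_2(B)\big)
\qquad\text{whenever }0\preceq B\preceq\E[XX^\top].
\end{equation}
Partition $B$ and a vector $x=(x_1,x_2)$ according to $(X',X'')$. Put
$y=(I+B_{11})^{-1}x_1$ and $r=x_2-B_{21}y$. The Schur complement formula and
$B_{22}\preceq\mathrm{diag}(\kappa_i)$ give
\[
x^\top(A_1-A_2)x=r^\top\big(I+B_{22}-B_{21}(I+B_{11})^{-1}B_{12}\big)^{-1}r\ge\|\Pi r\|^2/8 .
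\]
Next, apply $u^\top P^{-1}u\ge2y^\top u-y^\top Py$, with $u=x_1+\delta\Pi x_2$ and with
$P$ the matrix inverted in $\tilde A$. This gives
\begin{align*}
x^\top(\tilde A-A_2)x
&\ge2\delta\,y^\top\Pi r+\tfrac12\|\Pi y\|^2-\delta^2y^\top\Pi B_{22}\Pi y\\
&\ge2\delta\,y^\top\Pi r+(\tfrac12-7\delta^2)\|\Pi y\|^2\ \ge\ -\tfrac52\delta^2\|\Pi r\|^2,
\end{align*}
because $\frac12-7\delta^2\ge\frac25$. These two bounds prove~\eqref{g3}.

\step{Fourth step} Let $B_0=\mathrm{Cov}(X|V)$ and $B_1=\mathrm{Cov}(X|T)$, so that
$B_0\preceq B_1\preceq\E[XX^\top]$. For each of the three outputs, its mutual
information with $V$ given $T$ is
\[
\frac12\int_0^1\tr\big[(B_1-B_0)\,A(B_0+s(B_1-B_0))\big]\,ds .
\]
Hence~\eqref{g3} and $I(T;Y_1)\ge I(T;Y_2)$ give
\[
I(V;Y_2|T)-I(V;\tilde Z|T)\le20\delta^2\big[I(V;Y_1|T)-I(V;Y_2|T)\big]\le20\delta^2\Lambda .
\]
With~\eqref{O1} and~\eqref{g2}, we obtain $nR_{s2}\le20\delta^2(\Lambda+\kappa/20)$.
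Combining this with~\eqref{g1} proves~\eqref{affine}. \qed

\end{document}
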